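\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Support}{\operatorname{Support}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title[Homogeneous multifractal spectra]{A characterization of the spectra of homogeneously multifractal measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A80; Secondary 28A78, 28A05.}
\keywords{Multifractal spectrum, local dimension, Hausdorff dimension, analytic sets}

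\begin{abstract}
We determine all the multifractal spectra of homogeneously multifractal (HM) measures with support $[0,1]$. Every exponent in $[0,\infty]$ is allowed, and no semicontinuity is assumed. A function $f$ is such a spectrum if and only if its superlevel sets are analytic, $f(h)\le h$, it has a Darboux property below $1$, and it satisfies a ladder condition above $1$, expressed by a game which involves only $f$. In every dimension, the first three conditions characterize the restrictions of HM spectra to finite exponents. We also exhibit a HM spectrum which cannot be lowered at any single point of an interval, and a HM measure on $[0,1]$ all of whose level sets have dimension less than $1$.
\end{abstract}
\maketitle

\section{Introduction}

The multifractal spectrum of a measure records, for each exponent, the size of the set where the measure scales with this exponent. The inverse problem asks which functions arise in this way. We solve it for the measures which have the same spectrum on all subintervals of $[0,1]$.

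\begin{definition}
Let $\mu$ be a Borel probability measure with support $X=[0,1]^d$. Its local dimension and its multifractal spectrum are
$$h_\mu(x)=\liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r},\qquad d_\mu(h)=\dim E_\mu(h)\quad(0\le h\le\infty),$$
where $E_\mu(h)=\{x\in X:h_\mu(x)=h\}$, $\dim$ is the Hausdorff dimension and $\dim\emptyset=-\infty$. The measure is homogeneously multifractal (HM) if $\dim(E_\mu(h)\cap O)=d_\mu(h)$ for every $h$ and every non-empty open set $O\subset X$.
\end{definition}

We write $\Support(f)=\{h:f(h)\ge0\}$. For $d=1$, Buczolich and Seuret \cite{BS} proved a Darboux theorem: if $\mu$ is HM and non-atomic, then $\Support(d_\mu)\cap[0,1]$ is an interval $[\alpha,1]$. Conversely, they realized the suprema of countably many step functions lying below the diagonal and supported in some $[\alpha,1]$, $\alpha>0$, once the gaps of the support are filled with the value $0$ and the value at $1$ is set to $1$. They asked for the case of exponents larger than one, for the most general form of a spectrum, and for higher-dimensional results.

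Barral \cite{Ba} realized the upper semicontinuous functions which have a closed support, lie below the diagonal and touch it. His measures are homogeneous on their own support, which is a Cantor set. Fully supported measures with prescribed concave spectra were built by Barral and Seuret \cite{BaS}. For functions, see Jaffard \cite{Ja} and Esser and Seuret \cite{ES}; the subject is surveyed in \cite{Se}.

\begin{definition}
The class $\cA_d$ consists of the functions $f:[0,\infty]\to[0,d]\cup\{-\infty\}$ such that:
\begin{itemize}
\item[(A1)] $\{h:f(h)\ge s\}$ is an analytic set for every $s\in[0,d]$;
\item[(A2)] $f(h)\le h$ for every $h$;
\item[(A3)] $\Support(f)\cap[0,d]=[\alpha,d]$ for some $\alpha\in[0,d]$, and $f(d)=d$ if $\alpha=d$.
\end{itemize}
\end{definition}

Every Borel function satisfies (A1). Our first result contains the two theorems of \cite{BS} just quoted.

\begin{theorem}\label{thd}
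Let $d\ge1$. The spectrum of every HM measure on $[0,1]^d$ belongs to $\cA_d$. Conversely, every $f\in\cA_d$ with $f(d)=d$ or $f(\infty)=d$ is the spectrum of a non-atomic HM measure on $[0,1]^d$.

In particular, a function on $[0,\infty)$ is the restriction of a HM spectrum if and only if it satisfies {\rm(A1)--(A3)}.
\end{theorem}

When $f(d)<d$ and $f(\infty)<d$, there is a further constraint. To see where it comes from, let $d=1$ and consider about $r^{-\phi}$ intervals of length $r$ and mass $r^\beta$, with $\beta>1$. Their mass must eventually reach points of local dimension at most $1$, so $\beta$ has to decrease at smaller scales. If the mass is concentrated, $\phi/\beta$ stays constant, and the points left behind see all the intermediate exponents. We call such exponents \emph{rungs}. If the mass is spread uniformly, $(1-\phi)/(\beta-1)$ stays constant and the intermediate exponents are skipped. The Hausdorff dimension is governed by the smallest value of $\phi$ met on the way. This leads to the following definition, in which $g_V=0$ on the rungs.

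\begin{definition}
Let $\omega$ be the measure $\frac{d\beta}{\beta(\beta-1)}$ on $(1,\infty)$. A \emph{profile} is a function $V(\beta)=\int_\beta^\infty g_V\,d\omega$, where $g_V:(1,\infty)\to[0,1]$ is measurable. We put
$$\phi_V(\beta)=\beta\big(1-e^{-V(\beta)}\big),\qquad F_V(\beta)=\inf_{\gamma>\beta}\phi_V(\gamma)\quad(1\le\beta<\infty),$$
and $F_V(\infty)=\lim_{\beta\to\infty}F_V(\beta)$. For a measurable set $R$, we write $V_R,\phi_R,F_R$ when $g_V$ is the indicator function of $(1,\infty)\setminus R$.
\end{definition}

Roughly speaking, a spectrum must dominate $F_R$ on a set $R$ of rungs and at $1$. The difficulty is that limits of rungs are exponents too. The next game takes exact account of them.

\begin{definition}\label{defgame}
Let $f\in\cA_1$. A \emph{challenge} is a triple $(U,a,q)$, where $U$ is a profile, $1\le a<q\le\infty$ and $f(q)<F_U(q)$. An \emph{answer} to it is a triple $(V,a',b)$, where $V$ is a profile, $a<a'<b<q$, and
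\begin{itemize}
\item[(R1)] $V\le U$ on $[a',\infty)$, $V=U$ on $[b,\infty)$, and $V<U$ somewhere in $(a',b)$;
\item[(R2)] $f(\beta)\ge F_V(\beta)$ for almost every $\beta\in(a',b)$ such that $V(\beta)<U(\beta)$ and $g_V(\beta)<1$.
\end{itemize}
Player I plays challenges $(U_n,a_n,q_n)$ and Player II plays answers $(V_n,a'_n,b_n)$. The opening must satisfy $a_0=1$, $q_0=\infty$ and $f(1)<F_{U_0}(1)$. The later challenges must satisfy $a_{n+1}\ge a'_n$, $U_{n+1}\le U_n$ on $[a_{n+1},\infty)$, and
$$q_{n+1}=\sup\{\beta>a_{n+1}:V_n(\beta)<U_{n+1}(\beta)\}.$$
A player who cannot move loses. In an infinite play the $q_n$ decrease, and II wins if and only if $\lim q_n\in\Support(f)$. We say that $f$ satisfies the \emph{ladder condition} if II has a winning strategy.
\end{definition}

Thus I points at an exponent where $f$ is too small, and II must add rungs which $f$ can afford while staying away from this exponent. If $f(1)=1$ or $f(\infty)=1$, then I cannot open. Our main result is the following.

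\begin{theorem}\label{thmain}
A function $f:[0,\infty]\to[0,1]\cup\{-\infty\}$ is the spectrum of a HM measure on $[0,1]$ if and only if $f\in\cA_1$ and $f$ satisfies the ladder condition. The measure can be chosen non-atomic.
\end{theorem}

In regular situations the game ends after one answer.

\begin{corollary}\label{cor}
Let $f\in\cA_1$.
\begin{enumerate}
\item Suppose that for some bounded Borel set $R\subset(1,\infty)$, one has $f\ge F_R$ on $R\cup\{1\}$ and at every limit of a strictly increasing sequence in $R$. Then $f$ is a HM spectrum.
\item If $f$ is a HM spectrum and $\sup_{[M,\infty]}f<1$ for some finite $M$, then $f\ge F_R$ on $R\cup\{1\}$ for some bounded Borel set $R\subset(1,\infty)$.
\end{enumerate}
\end{corollary}

The next proposition shows that neither of these two conditions is a characterization.

\begin{proposition}\label{propex}
\begin{enumerate}
\item The function equal to $0$ on $[1/2,1)$, to $h/2$ on $[1,2]$ and to $-\infty$ elsewhere is a HM spectrum. It ceases to be one if its value is lowered at any single point of $[1,2]$.
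\item There is a HM measure on $[0,1]$ such that $d_\mu(h)<1$ for all $h\in[0,\infty]$.
\end{enumerate}
\end{proposition}

Several ideas come from earlier work. The use of a maximal inequality to stop at a given exponent, and the sparse insertion of measures in the gaps of previous ones, are taken from \cite{BS}. The lacunary construction of Lemma \ref{lempiece} is in the spirit of \cite{Ba}. Measures whose spectrum avoids the diagonal were studied by Schmeling and Seuret \cite{SS}. The invariance of $\phi/\beta$ is the scaling of the mass transference principle \cite{BV}, and the game is modelled on the Banach--Mazur game \cite{Ke}. One case is not settled here.

\medskip
{\bf Question:} For $d\ge2$, which $f\in\cA_d$ with $f(d)<d$ and $f(\infty)<d$ are HM spectra?
\medskip

The paper is organized as follows. Section \ref{secprel} gathers preliminary facts. Section \ref{secdarboux} proves the Darboux theorem in all dimensions, and Section \ref{secnec} the necessity of the ladder condition. Section \ref{secblocks} builds non-HM measures, which are assembled in Section \ref{secd} to prove Theorem \ref{thd}. Section \ref{secsuf} completes the proof of Theorem \ref{thmain}. Corollary \ref{cor} and Proposition \ref{propex} are proved in Section \ref{secex}.

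\section{Notation and preliminary results}\label{secprel}

Balls are closed and taken in the supremum norm. Lebesgue measure is $\lambda$, the side of a cube $Q$ is $|Q|$, and $3Q$ is the concentric cube of side $3|Q|$. We use the following facts about finite measures $\nu,\rho$ on $\mathbb R^d$; see \cite{Fa,Ma}.

\begin{itemize}
\item[(F1)] One has $\dim\{h_\nu\le h\}\le h$, and $h_\nu\le d$ $\nu$-almost everywhere. A set of positive $\nu$-measure on which $h_\nu\ge s$ has dimension at least $s$. For $\lambda$-almost every $x$, $\nu(B(x,r))=O(r^d)$.
\item[(F2)] (Maximal inequality.) If $\nu(B(y,r))>0$, then on a subset of $B(y,r)$ carrying at least two thirds of its $\nu$-measure,
$$\rho(B(z,u))\le C_d\,\frac{\rho(B(y,2r))}{\nu(B(y,r))}\,\nu(B(z,u))\qquad\text{for all }u\le r.$$
\end{itemize}
We also need Choquet's capacitability theorem \cite{Ch} in the following form.
\begin{itemize}
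\item[(F3)] Let $\Gamma\ge0$ be a finite increasing function on the compact subsets of a compact metric space. Assume that it is continuous along decreasing sequences and strongly subadditive: $\Gamma(Y\cup Y')+\Gamma(Y\cap Y')\le\Gamma(Y)+\Gamma(Y')$. If $\Gamma$ vanishes on the compact subsets of a Borel set $E$, then for every $\ep>0$ there is an open set $O\supset E$ such that $\Gamma\le\ep$ on the compact subsets of $O$.
\end{itemize}

\begin{lemma}\label{lemA1}
The spectrum of any measure with support $X$ satisfies {\rm(A1)} and {\rm(A2)}.
\end{lemma}
\begin{proof}
(A2) follows from (F1). The set $\{d_\mu\ge0\}$ is the range of the Borel map $h_\mu$, so it is analytic. Let $t\ge0$. By Frostman's lemma for Borel sets, $d_\mu(h)>t$ if and only if there are a rational $t'>t$ and a measure $\nu$ on $X$ with $\nu(B(x,r))\le r^{t'}$ for all $x,r$, and $\nu(E_\mu(h))>0$. This is a Borel condition on $(h,\nu)$. Hence $\{d_\mu>t\}$ is analytic, and (A1) follows by countable intersection.
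\end{proof}

Profiles are stable under maxima, minima and monotone limits. One has $0\le\phi_V\le1$. The function $F_V$ is continuous and non-decreasing, and it increases with $V$. A direct computation gives
\begin{equation}\label{eqmoves}
\begin{aligned}
&\phi_V(\beta)/\beta&&\text{is constant on every interval where }g_V=0,\\
&(1-\phi_V(\beta))/(\beta-1)&&\text{is constant on every interval where }g_V=1.
\end{aligned}
\end{equation}
Since $\phi_V(\beta)/\beta$ is non-increasing,
\begin{equation}\label{eqbottom}
F_V(1)\ge F_V(c)/c\qquad(c>1).
\end{equation}
If $W(\beta)\ge V(\beta)-\ep/\beta$ for all $\beta\ge c$, then $F_W\ge F_V-\ep$ on $[c,\infty)$. For a profile $U$ and a measurable set $Y$, let $U^Y$ be the profile with density $g_U{\bf 1}_{Y^c}$.

\begin{lemma}\label{lemanswer}
Let $(V,a',b)$ be an answer to a challenge with profile $U$, and let $\Lambda=\{\beta\in(a',b):V(\beta)<U(\beta),\ f(\beta)\ge F_V(\beta)\}$. Then $U^\Lambda\le V$ on $[a',\infty)$.
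\end{lemma}
\begin{proof}
The set $\Lambda$ is measurable by (A1). Almost everywhere on $\{V=U\}$ we have $g_V=g_U$. By (R2), almost every other point of $[a',\infty)$ lies in $\Lambda$ or satisfies $g_V=1$. So $g_U{\bf 1}_{\Lambda^c}\le g_V$ almost everywhere on $[a',\infty)$.
\end{proof}

\section{The Darboux theorem in higher dimension}\label{secdarboux}

In this section and the next, $\mu$ is a probability measure with support $X$, and $f=d_\mu$.

\subsection{Conditions and exits}
A \emph{path} is a decreasing sequence $x=(Q_n(x))_{n\ge0}$ of closed dyadic subcubes of $X$ with $|Q_n(x)|=2^{-n}$. Its limit point is also denoted by $x$. The paths form a compact space $\Sigma$, to which we lift $\lambda$. A dyadic cube is identified with the set of paths through it. Putting $\ell_n(x)=-\frac1n\log_2\mu(3Q_n(x))$, we have $h_\mu(x)=\liminf\ell_n(x)$.

\begin{definition}
A \emph{constraint} of exponent $\sigma$ is a requirement
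$$\nu(3Q_n(x))\le2^{-n\sigma}\qquad\text{for all }n\ge n_0.$$
It is declared to be either a \emph{floor}, and then $\nu=\mu$, or a \emph{test}, and then $\nu$ is any finite measure and $\sigma<d$.

A \emph{condition} $K$ consists of a dyadic cube and finitely many constraints, such that the compact set of paths through the cube which satisfy them has positive Lebesgue measure. This set is also denoted by $K$. We write $a(K)$ and $s(K)$ for the largest exponents of its floors and of its tests ($-\infty$ if there are none). A \emph{refinement} is a condition obtained by shrinking the cube and adding constraints.

Let $a(K)\le b<b'\le\infty$. An \emph{exit} of $K$ in $(b,b')$, of generation $n$, is a refinement obtained by passing to a cube of generation $n$ on which $\ell_n<b'$, and adding the floor $\ell_m\ge b$ for $m\ge n$. The interval $(b,b')$ is a \emph{gap} of $K$ if such exits exist for only finitely many $n$.
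\end{definition}

A subinterval of a gap is a gap. By (F1), any test can be added to any condition, provided that $n_0$ is large.

\begin{lemma}\label{lemlimit}
\begin{enumerate}
\item If $f(q)<s<d$, one can add to any condition a test of exponent $s$ which excludes all the paths with $h_\mu(x)=q$.
\item Consider a sequence of successive refinements which includes exits in intervals $(b_k,b'_k)$, of generations tending to infinity, with $b_k,b'_k\to q$. Then its intersection is a path with $h_\mu(x)=q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume $E_\mu(q)\ne\emptyset$. For each $k$, cover the paths in question by dyadic cubes with $\sum|Q|^s\le2^{-k}$. Put the mass $2|Q|^s$ at the center of each cube of each cover. Every such path violates the resulting test infinitely often.

(2) The intersection is non-empty by compactness. The floors give $h_\mu(x)\ge q$, and the inequalities $\ell_n<b'_k$ give $h_\mu(x)\le q$.
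\end{proof}

\begin{lemma}\label{lemexit}
Let $x_0$ be a density point of $K$, let $a(K)\le b<b'<\infty$, and let $C,\eta>0$. Suppose that for arbitrarily small $r_0$ there are $r\le r_0$ and a set $Z\subset B(x_0,Cr_0)$ with $\lambda(Z)>0$ such that, for $z\in Z$, $u\le8r_0$ and every test measure $\rho$ of $K$,
$$\mu(B(z,2r))\ge r^{b'-\eta},\qquad\mu(B(z,u))\le u^{b+\eta},\qquad\rho(B(z,u))\le u^{s(K)+\eta}.$$
Then $(b,b')$ is not a gap of $K$.
\end{lemma}
\begin{proof}
If $r_0$ is small, every dyadic cube of side at least $r_0$ which meets $B(x_0,Cr_0)$ contains a part of $K$ of positive measure. So the paths through points of $Z$ lie in the cube of $K$ and satisfy its constraints at these generations. If $2^{-n}\le4r_0$, the inclusion $3Q_n(z)\subset B(z,2^{1-n})$ gives the constraints, as well as $\ell_n(z)\ge b$. If $2r\le2^{-n}<4r$, then $3Q_n(z)\supset B(z,2r)$, so $\ell_n(z)<b'$. A cube of this generation meeting $Z$ in positive measure yields an exit.
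\end{proof}

\subsection{The support of the spectrum}
The next proposition and Lemma \ref{lemA1} give the first assertion of Theorem \ref{thd}.

\begin{proposition}
If $\mu$ is HM, then $f$ satisfies {\rm(A3)}.
\end{proposition}
\begin{proof}
By (F1), $\alpha=\inf\Support(f)\le d$. Let $q\in[\alpha,d]$. Let $K$ be a condition without tests, and $a(K)\le b<q<\beta<b'<\infty$. Take a density point $x_0$ of $K$ with $\mu(B(x_0,u))=O(u^d)$, and a small $r_0$. By homogeneity there is $y\in B(x_0,r_0)$ with $h_\mu(y)<\beta$. Let $r$ be the largest radius in $(0,r_0]$ with $\mu(B(y,r))\ge r^\beta$. Then $\mu(B(y,u))=O(u^q)$ for $r<u\le16r_0$.

By (F2), a set of points $z\in B(y,r)$ of positive Lebesgue measure satisfies $\mu(B(z,u))=O(r^{q-d}u^d)=O(u^q)$ for $u\le r$. For $r\le u\le 8r_0$ the same bound follows from $B(z,u)\subset B(y,2u)$. By Lemma \ref{lemexit}, $(b,b')$ is not a gap of $K$. We can therefore take successive exits in intervals shrinking to $q$, and $E_\mu(q)\neq\emptyset$ by Lemma \ref{lemlimit}.

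If $\alpha=d$, then $h_\mu=d$ $\mu$-almost everywhere, and $f(d)=d$ by (F1).
\end{proof}

\section{Necessity of the ladder condition}\label{secnec}

Here $d=1$. Homogeneity is not used in this section.

\subsection{Descent to the exponent 1}
A \emph{plan} $\Pi$ from $K$ above $c>1$ is a finite sequence of successive refinements $K_1,\dots,K_m$ of $K$, together with a gap $(b_j,b'_j)$ of each $K_j$, such that $c\le b_1$ and $b'_j\le b_{j+1}$. It is \emph{complete} if $b'_m=\infty$. Let $V_\Pi$ be the profile whose density is the indicator function of the union of these gaps, and let $F_\Pi=F_{V_\Pi}$.

\begin{lemma}\label{lemdescent}
Suppose that a complete plan from $K$ satisfies $s(K)<F_\Pi(1)$ and $s(K_j)<F_\Pi(b_j)$ for all $j$. Then no interval $(b,b')$ with $a(K)\le b<1<b'<\infty$ is a gap of $K$.
\end{lemma}
\begin{proof}
Shrink the gaps slightly to closed intervals $G_j\subset(b_j,b'_j)$, the last one being unbounded. We do so in such a way that the profile $V$ with density ${\bf 1}_{\bigcup G_j}$ still satisfies $s(K)<F_V(1)$ and $s(K_j)<F_V(b_j)$. Let $\rho$ be the sum of the test measures of $K_m$, and fix $\beta_*\in(1,\min(b',b_1))$.

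As $(b_m,\infty)$ is a gap, $h_\mu\le b_m$ almost everywhere on $K_m$. Choose a density point $x_0$ of $K_m$ with $(\mu+\rho)(B(x_0,u))=O(u)$ and $\beta_0:=h_\mu(x_0)\le b_m$. Let $r_0\to0$ along a sequence such that $\mu(B(x_0,r_0))=r_0^{\beta_0+o(1)}$. We say that $\beta>1$ is \emph{reached} if, along a subsequence, there are $r\le r_0$ and $y=x_0+O(r_0)$ such that for each fixed $C\ge1$:
\begin{itemize}
\item[(a)] $\mu(B(y,r))\ge r^{\beta+o(1)}$;
\item[(b)] $\mu(B(y,u))\le u^{\beta-o(1)}$ and $\rho(B(y,u))\le u^{F_V(\beta)-o(1)}$ for $r\le u\le Cr_0$;
\item[(c)] $\rho(B(y,Cr))\le r^{\phi_V(\beta)-o(1)}$.
\end{itemize}
Assume first that $\beta_0>\beta_*$. Then $\beta_0$ is reached, with $y=x_0$ and $r=r_0$. We go down to $\beta_*$ in finitely many moves from $\beta$ to $\beta'<\beta$, with $g_V$ constant on $(\beta',\beta)$. Write $\phi=\phi_V(\beta)$. Each move replaces $y$ by a point $z\in B(y,r)$, and $r$ by the largest $r'\le r$ with $\mu(B(z,r'))\ge r'^{\beta'}$. For radii $u\ge r$, the upper bounds are inherited from $B(z,u)\subset B(y,2u)$. So only the existence of $r'$ and the bounds on $\rho$ for $u\le r$ have to be checked.

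\smallskip
\emph{Case $g_V=0$.} By (F1) and (F2), choose $z$ with $h_\mu(z)\le1$ and
$$\rho(B(z,u))\le r^{\phi-\beta-o(1)}\mu(B(z,u))\qquad(u\le r).$$
Then $r'$ exists. For $r'<u\le r$ we have $\mu(B(z,u))\le\min(u^{\beta'},r^{\beta-o(1)})$. As $\phi\le\beta$, this gives
$$\rho(B(z,u))\le r^{-o(1)}\mu(B(z,u))^{\phi/\beta}\le u^{\phi\beta'/\beta-o(1)}.$$
By \eqref{eqmoves}, $\phi\beta'/\beta=\phi_V(\beta')$, so $\beta'$ is reached.

\smallskip
\emph{Case $[\beta',\beta]\subset G_j$.} By (F2), on a set $Z\subset B(y,r)$ with $\lambda(Z)>0$,
\begin{equation}\label{eqleb}
\mu(B(z,u))\le r^{\beta-1-o(1)}u,\qquad\rho(B(z,u))\le r^{\phi-1-o(1)}u\le u^{\phi-o(1)}\qquad(u\le r).
\end{equation}
Suppose that, for infinitely many $r_0$, all $z\in Z$ satisfy $\mu(B(z,u))<u^{\beta'}$ for all $u\le r$. Then Lemma \ref{lemexit} shows that $(b_j,b'_j)$ is not a gap of $K_j$, which is false. So $r'$ exists for some $z\in Z$. By \eqref{eqleb}, $r'^{\beta'-1}\le r^{\beta-1-o(1)}$. Hence
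$$\rho(B(z,Cr'))\le r'^{\,1-(1-\phi)\frac{\beta'-1}{\beta-1}-o(1)}=r'^{\,\phi_V(\beta')-o(1)},$$
and $\beta'$ is reached.

\smallskip
In the end, and at once if $\beta_0\le\beta_*$, we have $y$ and $r$ with $\mu(B(y,r))\ge r^{\beta_*+o(1)}$, and with $\mu(B(y,u))\le u^{1-o(1)}$ and $\rho(B(y,u))\le u^{F_V(1)-o(1)}$ for $r\le u\le Cr_0$. By (F2), these two upper bounds hold for all $u\le8r_0$ around the points of a subset of $B(y,r)$ of positive Lebesgue measure. Lemma \ref{lemexit} concludes the proof.
\end{proof}

\subsection{Covering by gaps the exponents where $f$ is small}
Lemma \ref{lemlimit}(1) deals with one exponent. To treat almost all of them together, we need tests which depend measurably on the exponent.

\begin{lemma}\label{lemtests}
Let $P\subset\mathbb R$ be compact, and suppose that $f<t$ on $P$, where $0<t<1$. There is a measurable family of measures $(\rho_q)_{q\in P}$, with $\int_P\rho_q(X)\,dq<\infty$, such that for almost every $q\in P$, every path with $h_\mu(x)=q$ satisfies $\rho_q(Q_n(x))\ge2^{-nt}$ for infinitely many $n$.
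\end{lemma}
\begin{proof}
For $Y\subset\Sigma$, let $H(Y)$ be the infimum of $\sum|Q_i|^t$ over the covers of $Y$ by dyadic intervals. If $Q',Q''$ are the halves of $Q$, then
\begin{equation}\label{eqrec}
H(Y\cap Q)=\min\big(|Q|^t,\,H(Y\cap Q')+H(Y\cap Q'')\big),\qquad H(Q)=|Q|^t.
\end{equation}
Sums and truncations of increasing strongly subadditive functions are again of this kind. By induction, $H$ is strongly subadditive on finite unions of dyadic intervals. It is continuous along decreasing sequences of compact sets, hence strongly subadditive on compact sets. So (F3) applies to $\Gamma(Y)=\int_PH(Y_q)\,dq$ on $\Sigma\times P$, where $Y_q$ is the section of $Y$ at $q$. As $f<t$ on $P$, $\Gamma$ vanishes on the compact subsets of the Borel set $\{(x,q):h_\mu(x)=q\}$. Let $O_k$ be the open set given by (F3) for $\ep=2^{-k}$.

Write $O_k$ as an increasing union of compact sets $Y^i$, each a finite union of products of a dyadic interval and a closed subset of $P$. By \eqref{eqrec}, the maximal dyadic intervals $Q$ with $H(Y^i_q\cap Q)=|Q|^t$ cover $Y^i_q$, and the sum of their $|Q|^t$ equals $H(Y^i_q)$. Each of them is contained in one of those obtained for $i+1$. The maximal intervals among all those obtained as $i$ varies therefore form a cover $\mathcal Q_k(q)$ of the section of $O_k$. This cover is measurable in $q$, and by Fatou's lemma $\int_P\sum_{Q\in\mathcal Q_k(q)}|Q|^t\,dq\le2^{-k}$. Let $\rho_q$ put the mass $|Q|^t$ at the center of each $Q\in\mathcal Q_k(q)$, for every $k$. For almost every $q$, the diameters in $\mathcal Q_k(q)$ tend to $0$ with $k$, and the result follows.
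\end{proof}

\begin{lemma}\label{lemcover}
Let $1<c<c'<\infty$ and $a(K)\le c$. Let $P\subset[c,c']$ be compact, with $\sup_Pf<\theta<1$. For every $\ep>0$ there is a plan from $K$, with $s(K_j)\le\max(s(K),\theta)$ for all $j$, whose gaps lie in $(c,c')$ and cover $P$ up to a set of measure less than $\ep$.
\end{lemma}
\begin{proof}
If $\theta>0$, choose $t\in(0,\theta)$ with $f<t$ on $P$, and add to $K$ the test of exponent $\theta$ given by $\rho=\int_P\rho_q\,dq$. No other test will be added.

Subdivide $D_0=[c,c']$ dyadically, and denote by $D^-,D^+$ the left and right halves of $D$. We attach conditions $K_D$ with $a(K_D)\le\min D$ to some of these intervals, starting with $K_{D_0}=K$. Let $L(D)$ be the infimum of the measure of the uncovered part of $P\cap D$, over the (possibly empty) plans from $K_D$ which add no test and have their gaps in $D$. Fix $\ep_D>0$ with $\sum_D\ep_D<\ep/2$.

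If the interior of $D$ is a gap of $K_D$, then $L(D)=0$ and we stop. Otherwise we call $D$ \emph{alive}. If $D$ has depth $k$, let $K_{D^-}$ be an exit of $K_D$ in the interior of $D$, of generation at least $(k+1)^2$. Choose a plan from $K_{D^-}$ realizing $L(D^-)$ up to $\ep_D$, and let $K_{D^+}$ be its last condition ($K_{D^-}$ if the plan is empty). Concatenating plans gives $L(D)\le L(D^-)+L(D^+)+\ep_D$. Since $L(D)\le\lambda(P\cap D)$, we obtain
$$L(D_0)\le\ep/2+\lambda(Z),$$
where $Z$ is the set of $q\in P$ which are not subdivision points and lie in alive intervals of every depth.

For $q\in Z$, Lemma \ref{lemlimit}(2) gives a path $x(q)$ with $h_\mu(x(q))=q$, common to all the $K_D$ with $q\in D$. If $\theta\le0$, this shows that $Z=\emptyset$. Otherwise, $Q_n(x(q))$ depends only on the interval of depth $\lceil\sqrt n\,\rceil$ containing $q$. As $x(q)$ satisfies the test, for large $n$
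$$\int_Z\rho_q(Q_n(x(q)))\,dq\le2^{\lceil\sqrt n\,\rceil}2^{-n\theta}.$$
So $\sum_n2^{nt}\rho_q(Q_n(x(q)))<\infty$ for almost every $q\in Z$. By Lemma \ref{lemtests}, $\lambda(Z)=0$.
\end{proof}

\subsection{Secured profiles}

\begin{definition}
Let $V$ be a profile and $c>1$. A condition $K$ with $a(K)\le c$ \emph{attains} $V$ above $c$ if for every $\ep>0$ there is a complete plan $\Pi$ from $K$ above $c$ such that
\begin{gather}
V_\Pi(\beta)\ge V(\beta)-\ep/\beta\quad\text{for all }\beta\ge c,\label{eqatt1}\\
\text{for each $j$,}\quad s(K_j)\le s(K)\ \text{ or }\ s(K_j)<\min(F_V(b_j),F_\Pi(b_j)).\label{eqatt2}
\end{gather}
A condition \emph{secures} $V$ above $c$ if each of its refinements $K'$ attains $V$ above $\max(c,a(K'))$.
\end{definition}

Both properties pass from $c$ to larger values, by truncating plans. By continuity of $V$, they hold for $c$ as soon as they hold for all larger values. Securing is inherited by refinements. If $K$ secures above $c$ each member of a chain of profiles which coincide on some half-line, it secures their supremum, because the convergence is uniform. Zorn's lemma will thus provide maximal secured profiles.

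\begin{lemma}\label{lemswitch}
Let $1<a<c$. Suppose that $K$ secures $V$ above $a$ and $W$ above $c$, and that $W\ge V$ on $[c,\infty)$. Then $K$ secures above $a$ the profile $\widetilde V$ equal to $W$ on $[c,\infty)$ and to $\max(V,W(c))$ below $c$.
\end{lemma}
\begin{proof}
Let $K'$ be a refinement; we may assume $a(K')<c$. Take a plan $\Pi$ from $K'$ for $V$, with error $\ep$. If $V_\Pi>W$ on $[c,\infty)$, it also works for $\widetilde V$. Otherwise let $\gamma\ge c$ be the least point with $V_\Pi(\gamma)\le W(\gamma)$. Keep the parts of the gaps of $\Pi$ below $\gamma$. From the last condition kept, append a plan for $W$ above $\gamma$, with error $\ep'$. Below $\gamma$, the new plan $\Pi'$ satisfies
$$V_{\Pi'}\ge V_\Pi-\ep'/\gamma,\qquad F_{\Pi'}\ge\min(F_\Pi,F_V)-\ep'.$$
Since $V_\Pi>W$ on $[c,\gamma)$, the first inequality gives \eqref{eqatt1} for $\widetilde V$, with error $\ep+\ep'$. If $\ep'$ is small, the second one preserves the finitely many strict inequalities \eqref{eqatt2} of the conditions kept. For an appended condition, either the second alternative of \eqref{eqatt2} holds, or its test exponent is that of the last condition kept. In the latter case \eqref{eqatt2} follows because $F_{\widetilde V}$ and $F_{\Pi'}$ are non-decreasing.
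\end{proof}

\begin{lemma}\label{lemmax}
Let $V$ be maximal on $[a,\infty)$ among the profiles which are at most $U$ and which $K$ secures above $a$. Then $f\ge F_V$ almost everywhere on $\{\beta>a:V(\beta)<U(\beta),\ g_V(\beta)<1\}$.
\end{lemma}
\begin{proof}
Otherwise there are $\theta$, $\eta>0$ and a compact set $P\subset(a,\infty)$ of positive measure, on which $V<U$ and $g_V\le1-\eta$, such that $\sup_Pf<\theta<F_V(\min P)$. Let $\gamma$ be a density point of $P$. Define $W=V$ on $[\gamma,\infty)$, and $W(\beta)=V(\gamma)+\omega(P\cap[\beta,\gamma])$ for $\beta<\gamma$. If $c\in(\min P,\gamma)$ is close to $\gamma$, then $V<W\le U$ on $[c,\gamma)$.

The condition $K$ secures $W$ above $c$. Indeed, given a refinement $K'$ with $a(K')<\gamma$, apply Lemma \ref{lemcover} on $[\max(c,a(K')),\gamma]$ and append a plan for $V$ above $\gamma$. This gives \eqref{eqatt1}, and \eqref{eqatt2} holds for small errors because $\theta<F_W(c)$. Lemma \ref{lemswitch} now contradicts the maximality of $V$.
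\end{proof}

\begin{lemma}\label{lemopen}
If $f(1)<F_U(1)$, there is $c>1$ such that the trivial condition $\Sigma$ does not secure $U$ above $c$.
\end{lemma}
\begin{proof}
Suppose not. Choose $s\in(f(1),F_U(1))$ and add to $\Sigma$ the test of Lemma \ref{lemlimit}(1) for $q=1$. Let $K$ be a refinement of the resulting condition with $a(K)<1$ and $s(K)=s$. It attains $U$ above every $c>1$. By \eqref{eqbottom}, the plans satisfy $F_\Pi(1)\ge(F_U(1)-\ep)/c>s$ if $c-1$ and $\ep$ are small. So Lemma \ref{lemdescent} applies, and we can take successive exits in intervals shrinking to $1$. This produces a path with $h_\mu(x)=1$ which satisfies the test, a contradiction.
\end{proof}

\begin{lemma}\label{lemimprove}
Let $(U,a,q)$ be a challenge and $a(K)\le a$. Suppose that $K$ secures $U$ above $q$ (no assumption if $q=\infty$), but not above some $c\in(a,q)$. For every $\eta>0$ there are numbers $a<a'<b<\min(q,a'+\eta)$ and a refinement $K'$ of $K$ which is an exit in $(a',a'+\eta)$ of generation larger than $1/\eta$, and which secures $U$ above $b$ but not above $a'$.
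\end{lemma}
\begin{proof}
For a refinement $K_0$ of $K$, let $b(K_0)\le q$ be the infimum of the numbers above which it secures $U$ (with $\inf\emptyset=\infty$). Call $K_0$ \emph{active} if $b(K_0)>\max(a,a(K_0))$. The condition $K$ is active. We use the following step repeatedly.

Let $K_0$ be active, let $\max(a,a(K_0))<c<b(K_0)$, and let $\delta>0$. Some refinement $K_1$ fails to attain $U$ above $c'=\max(c,a(K_1))$, and necessarily $c'<b(K_0)$. The interval $(c',b(K_0)+\delta)$ is not a gap of $K_1$. Otherwise this gap, followed if it is bounded by a plan for $U$ above its right end, would attain $U$. Let $K_2$ be an exit of $K_1$ in this interval, of arbitrarily large generation. A plan from $K_2$ is a plan from $K_1$, and $s(K_2)=s(K_1)$. So $K_2$ does not attain $U$ above $c'$. Hence $a(K_2)=c'<b(K_2)\le b(K_0)$, and $K_2$ is active.

We claim that some active refinement satisfies $b(K_0)<q$. Suppose not. Choose $s\in(f(q),F_U(q))$, and perform the step from $K$ with $c$ so close to $q$ that $s<F_U(c)$. Before taking the exit, add to $K_1$ the test of exponent $s$ which excludes $E_\mu(q)$. The new condition still fails to attain $U$ above $c'$. Indeed, a plan from it with error less than $F_U(c)-s$ would satisfy \eqref{eqatt2} as a plan from $K_1$. Now repeat the step with $c\to q$ and $\delta\to0$. Lemma \ref{lemlimit}(2) gives a path with $h_\mu(x)=q$ which satisfies the test. This contradiction proves the claim.

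One more step from such a $K_0$, with $c>b(K_0)-\eta/2$ and $\delta=\eta/2$, gives $K'=K_2$, $a'=c'$ and $b=b(K_2)$.
\end{proof}

\subsection{The winning strategy}
Along with the answer $(V_n,a'_n,b_n)$, Player II keeps a condition $K^n$ with $a(K^n)=a'_n$, and two profiles $\overline U_n\ge U_n$ and $\overline V_n$. The latter is maximal on $[a'_n,\infty)$ among the profiles at most $\overline U_n$ which $K^n$ secures above $a'_n$. The answer is $V_n=\min(\overline V_n,U_n)$.

For $n=0$, put $\overline U_0=U_0$. By Lemma \ref{lemopen}, Lemma \ref{lemimprove} applies to $\Sigma$, and it provides $K^0,a'_0,b_0$. The profile equal to $U_0$ on $[b_0,\infty)$ and constant below $b_0$ is secured. Let $\overline V_0$ be a maximal profile above it.

Given the challenge $(U_n,a_n,q_n)$ with $n\ge1$, put $\overline U_n=\max(\overline V_{n-1},U_n)$. On $[a_n,\infty)$ we have $\overline U_n\le\overline U_{n-1}$, and the set $\{\overline V_{n-1}<\overline U_n\}=\{V_{n-1}<U_n\}$ has supremum $q_n$. So $K^{n-1}$ secures $\overline U_n$ above $q_n$. By Lemma \ref{lemswitch} and the maximality of $\overline V_{n-1}$, it does not secure $\overline U_n$ above any $c\in(a_n,q_n)$. Also $f(q_n)<F_{\overline U_n}(q_n)$. Lemma \ref{lemimprove}, with $\eta=1/n$, provides $K^n,a'_n,b_n$. By Lemma \ref{lemswitch}, $K^n$ secures a profile which lies between $\overline V_{n-1}$ and $\overline U_n$ and equals $\overline U_n$ on $[b_n,\infty)$. Let $\overline V_n$ be a maximal profile above it.

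Since $K^n$ does not secure $\overline U_n$ above $a'_n$, the open set $\{\overline V_n<\overline U_n\}$ meets $(a'_n,b_n)$. On this set $\overline U_n=U_n$ and $V_n=\overline V_n$. This gives (R1). As $F_{V_n}\le F_{\overline V_n}$, Lemma \ref{lemmax} gives (R2). So II can always move. In an infinite play, $K^n$ is an exit in $(a'_n,a'_n+1/n)$, and this interval contains $q_{n+1}$. By Lemma \ref{lemlimit}(2), $\lim q_n\in\Support(f)$. Hence $f$ satisfies the ladder condition.

\section{Non-HM measures with analytic sets of exponents}\label{secblocks}

From now on $f\in\cA_d$ is given, and $\alpha$ is as in (A3). A \emph{block of order $D$} is a non-atomic probability measure $\kappa$, with nowhere dense support in $X$, such that $\kappa(B(x,r))\le Cr^D$ for all $x,r$, and
$$\dim\{x\in\Supp\kappa:h_\kappa(x)=h\}\le f(h)\qquad\text{for all }h.$$
A \emph{copy} of $\kappa$ is a multiple of its image under a homothety.

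\begin{lemma}\label{lemsink}
For every $\ep\in(0,1)$ there is a block of order $D=\max(\alpha,d-\ep)$.
\end{lemma}
\begin{proof}
Starting from $X$, replace each cube by $2^d$ corner cubes of equal mass. If $\alpha=d$, use the ratio $(1-2^{-n})/2$ at step $n$. Then $\kappa(B(x,r))\asymp r^d$ on the support, and $f(d)=d$.

If $\alpha<d$, use in the cube with digits $w_1,\dots,w_n\in\{0,\dots,2^d-1\}$ the ratio $2^{-d/D_w}$, where $D_w=D+\eta\sum_{i\le n}w_i4^{-di}$ and $\eta>0$ is so small that $\sup D_w<d$. The ratios stay in a compact subset of $(0,1/2)$, and a cube $Q$ of the construction has mass at most $|Q|^D$. The local dimension at the point with digits $(w_i)$ is $D+\eta\sum_iw_i4^{-di}\in[\alpha,d]$. It determines the point, so the level sets are singletons or empty.
\end{proof}

\begin{lemma}\label{lempiece}
Let $s\in[0,d)$ be such that $A=\{f\ge s\}\ne\emptyset$. There is a block $\kappa_s$ of order $\alpha$ such that $\dim\{x\in\Supp\kappa_s:h_{\kappa_s}(x)=h\}\ge s$ for every $h\in A$.
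\end{lemma}
\begin{proof}
Let $\pi:\mathbb N^{\mathbb N}\to A$ be continuous and onto. For a binary word $w=0^{k_1}1\cdots0^{k_j}10^k$, put $h_w=\pi(k_1,\dots,k_j,0,0,\dots)$. Along every infinite binary word the numbers $h_w$ converge to a point of $A$, and every point of $A$ is obtained. If $w$ has length $n$, let $u_w=\min(h_w,n+d)$. By (A2) and (A3), $u_w\ge\max(s,\alpha)$.

We choose $1=\delta_0>\delta_1>\cdots$ inductively, and put $N_n=\lceil\delta_n^{-s/d}\rceil^d$. The cubes of generation $n$ have side $\delta_n$ and carry a word of length $n$; generation $0$ consists of $X$. In a cube of generation $n$ with word $w$, take three subcubes of side $\delta_n/5$ at mutual distances at least $\delta_n/5$. In the first two, place regular grids of $N_{n+1}$ cubes of generation $n+1$, with words $w0$ and $w1$ respectively. They are $\delta_{n+1}$-separated if $\delta_{n+1}$ is small. If $n\ge1$, place in the third subcube a copy of mass $\delta_n^{u_w+1/n}$ of a fixed block from Lemma \ref{lemsink}. Let $\kappa$ be the sum of these copies. Its support consists of their supports and of the limit Cantor set $\mathcal K$.

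A ball of radius $r\in[\delta_n/10,1]$ meets at most $C_n(r/\delta_n)^s$ cubes of generation $n$, where $C_n$ depends only on $\delta_1,\dots,\delta_{n-1}$. So if $\delta_n$ is small enough, then for all $u\in[s,n+d]$ the copies of generation $n$ with $u_w\ge u$ give this ball a mass at most
\begin{equation}\label{eqpiece}
C_n(r/\delta_n)^s\delta_n^{u+1/n}\le2^{-n}\delta_{n-1}^n\,r^u .
\end{equation}
Thus generation $n$ has total mass at most $2^{-n}\delta_{n-1}^n$. It gives any ball a mass $O(2^{-n}r^\alpha)$. For $r\ge\delta_n/10$ this is \eqref{eqpiece}, and a smaller ball meets at most one copy of generation $n$. So $\kappa(B(x,r))=O(r^\alpha)$.

Let $x\in\mathcal K$ have the infinite word $w$, and let $\delta_n/10\le r<\delta_{n-1}/10$. The ball $B(x,r)$ meets no copy of generation less than $n$, and the cubes of generation $n$ which it meets have the word $w|n$. Hence
$$\kappa(B(x,r))\le r^{u_{w|n}}+\delta_n^{n+1},\qquad\kappa(B(x,\delta_n))\ge\delta_n^{u_{w|n}+1/n},$$
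and $h_\kappa(x)=\lim h_{w|n}\in A$. Counting cubes gives $\dim\mathcal K\le s$. The uniform measure on the points with word $w$ gives the ball above a mass
$$O\big(\delta_n^s+\delta_{n-1}^s(r/\delta_{n-1})^d\big)=O(r^s),$$
so these points form a set of dimension $s$. Finally, near the support of a copy, $\kappa$ coincides with this copy. We take $\kappa_s=\kappa/\kappa(X)$.
\end{proof}

\section{Spectrum prescription of a HM measure in dimension $d$}\label{secd}

\subsection{One round of the construction}
Open sets are understood relative to $X$. For a measure $\nu$ of mass less than $1$, put
$$e_\nu(x)=\inf_{0<r<1}\frac{\log\nu(B(x,r))}{\log r}.$$

\begin{lemma}\label{lemround}
Let $I\subset X$ be open and non-empty, and let $\ep,m\in(0,1)$. Assume either that $R=\{d\}$, or that $d=1$, $R\subset[1,\infty)$ is compact, $1\in R$, and the right endpoints of the bounded intervals contiguous to $R$ lie in $\Support(f)$. There are a non-zero, non-atomic measure $\nu$ on $I$, with $S=I\cap\Supp\nu$ nowhere dense, and a map $\beta:I\setminus S\to R$ such that:
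\begin{enumerate}
\item $\nu(X)\le m$, and $\nu(B(x,r))\le m2^{-1/r}$ for $x\in X\setminus I$ and $r>0$;
\item $\dim\{x\in S:h_\nu(x)=h\}\le f(h)$ for all $h$;
\item if $z\in I\setminus S$ and $|x-z|\le\frac12\dist(z,\Supp\nu)$, then $|e_\nu(x)-\beta(z)|\le2\ep$;
\item if $d=1$ and $0\le s\le2$, the points $x$ in {\rm(3)} for which $F_R(\beta(z))\le s$ are covered by intervals $J$ with $\sum|J|^{s+3\ep}\le m$;
\item if $d=1$, each component $J$ of $I\setminus S$ satisfies $|J|\le\min(\ep,\frac12\dist(J,X\setminus I))$.
\end{enumerate}
Moreover, given a block of order $\alpha$ and a non-empty open set $O\subset I$, one can arrange that $\nu$ coincides with a copy of this block on a cube $P^*\subset O$ with $|P^*|\le m$, the copy lying in the middle third of $P^*$. For $x\in3P^*$, the inequality in {\rm(3)} is then replaced by $\alpha-2\ep\le e_\nu(x)\le d+2\ep$.
\end{lemma}
\begin{proof}
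Let $R'=(R\cap[d+\ep,\infty))\cup\{d+\ep\}$. Choose points $\max R'=\gamma_0>\dots>\gamma_k=d+\ep$ of $R'$ such that each step $\gamma_j-\gamma_{j+1}$ is either \emph{short} (at most $\ep$) or \emph{long} (larger than $\ep$, with $(\gamma_{j+1},\gamma_j)\cap R=\emptyset$). If $R=\{d\}$, then $k=0$. We define families $\cP_j$ of non-overlapping closed cubes, each $P\in\cP_j$ having mass comparable to $|P|^{\gamma_j}$. All constants depend only on $d$, $R$, $\ep$ and the blocks used.

Take a locally finite decomposition of $I$ into dyadic cubes $Q$ with $|Q|\le\dist(Q,X\setminus I)$. Cut each $Q$ into equal cubes $P$, and give each of them the mass $|P|^{\gamma_0}$. These cubes form $\cP_0$. As $\gamma_0>d$, taking them small enough makes the mass of $Q$ at most $m\lambda(Q)2^{-1/|Q|}$. A ball of radius $r$ centered outside $I$ meets only cubes with $|Q|\le r$, and (1) follows. Let now $P\in\cP_j$ with $j<k$.
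\begin{itemize}
\item If the step is short, the mass of $P$ goes to the concentric interval of length $|P|^{\gamma_j/\gamma_{j+1}}$, which lies in the middle third of $P$.
\item If the step is long, divide the interior of $P$ into intervals $Q$ with $|Q|=\dist(Q,\partial P)=2^{-i}|P|$, $i\ge2$. Share the mass of $P$ among them in proportion to $|Q|^{\gamma_j}$. Then cut each $Q$ into equal intervals of equal mass, of length comparable to $|Q|^{(\gamma_j-1)/(\gamma_{j+1}-1)}$.
\end{itemize}
This defines $\cP_{j+1}$. Finally, the mass of each $P\in\cP_k$ is carried by a copy of the block of Lemma \ref{lemsink}, placed in the middle third of $P$. If an additional block is given, it is used instead in one cube $P^*\in\cP_k$ contained in $O$. Property (5) holds if the members of $\cP_0$ are small enough, since each of them contains points of $S$.

The basic estimate is the following.
\begin{equation}\label{eqbasic}
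\parbox{0.8\textwidth}{The members of $\cP_j$ which do not contain $z$ in their interior contribute $O(r^{\gamma_j})$ to $\nu(B(z,r))$.}
\end{equation}
For the members with $|P|\le3r$, this holds because they do not overlap and $\gamma_j\ge d$. A larger member contributes nothing unless the next step is long. In that case there are at most two such members, and the ball meets only their subintervals $Q$ with $|Q|\le r$. From \eqref{eqbasic} with $j=k$ we get $\nu(B(z,r))=O(r^\alpha)$ for all $z$, and $\nu(B(z,r))=O(r^{d-\ep})$ for $z\notin P^*$.

For $z\in I$, let $j=j(z)$ be the largest index such that $z$ lies in a member $P$ of $\cP_j$. If $j<k$ and the next step is long, then $z$ is an endpoint of $P$. By \eqref{eqbasic} and the construction, $h_\nu(z)=\gamma_j\in\Support(f)$. These countably many points and the supports of the copies make up $S$, which proves (2).

For $z\notin S$, put $\beta(z)=\gamma_j$ if $j<k$, and $\beta(z)=d$ if $j=k$. If $j<k$, the next step is short, and we use \eqref{eqbasic} for $\cP_{j+1}$. In both cases $\nu(B(z,r))=O(r^{\beta(z)-\ep})$, provided that $z\notin P^*$. For $x$ as in (3), we have $x\in3P$ and $\nu(B(x,r))\le\nu(B(z,2r))$. Also $\nu(B(x,2|P|))\ge c|P|^{\beta(z)+\ep}$. The constants are absorbed if the members of $\cP_0$ and the total mass are small enough. This proves (3), and the bounds on $3P^*$ follow in the same way.

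For (4), let $W$ be the profile whose density is the indicator function of the long steps and of $(\gamma_0,\infty)$. Put $\sigma_i=\phi_W(\gamma_i)>0$, so that $\sigma_0=1$. By \eqref{eqmoves}, the sum of $|P'|^{\sigma_{i+1}}$ over the members $P'$ of $\cP_{i+1}$ contained in $P\in\cP_i$ is $O(|P|^{\sigma_i})$. Hence $\sum_{P\in\cP_i}|P|^{\sigma_i}=O(1)$. Next, $W\le V_R$, and by \eqref{eqmoves} and \eqref{eqbottom},
$$\min_{i\le j(z)}\sigma_i\le F_W(\gamma_{j(z)})+\ep\le F_R(\beta(z))+2\ep.$$
So the points in (4) are covered by the intervals $3P$ with $P\in\cP_i$ and $\sigma_i\le s+2\ep$. This gives (4) if the members of $\cP_0$ are small enough.
\end{proof}

\subsection{Iteration}\label{ssiter}
Enumerate as $(O_n,s_n)_{n\ge1}$ the pairs formed by a member of a countable base of non-empty open subsets of $X$ and a rational $s\in[0,d)$ with $\{f\ge s\}\ne\emptyset$. At stage $n$ we shall choose pairwise disjoint open sets $I$ which avoid the supports of all earlier measures, and one of which meets $O_n$. In each $I$ we apply Lemma \ref{lemround} with $\ep=2^{-n}$, $m=2^{-n}\lambda(I)$ and some set $R$. We get a measure $\nu_I$, a set $S_I$ and a map $\beta_I$. In one of these sets we insert a copy of $\kappa_{s_n}$, in a cube $P_n^*\subset O_n$. Let $\mu$ be the normalized sum of all the $\nu_I$. It is non-atomic and has support $X$.

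\begin{lemma}\label{lemsum}
If $x\in S_I$, then $h_\mu(x)=h_{\nu_I}(x)$. If $x$ lies in sets $I_n$ of infinitely many stages $n$, then $h_\mu(x)=\liminf e_{\nu_{I_n}}(x)$. In all other cases $h_\mu(x)=\infty$.
\end{lemma}
\begin{proof}
By Lemma \ref{lemround}(1), the sets $I$ not containing $x$ give $B(x,r)$ a total mass at most $2^{-1/r}$. If $x\in I\setminus S_I$, then $\nu_I$ vanishes near $x$. A point of $S_I$ lies in no later set and in no earlier support. This proves the first and last assertions.

For the second one, let $0<t<\liminf e_{\nu_{I_n}}(x)$. For small $r$,
$$\sum_n\nu_{I_n}(B(x,r))\le\sum_n\min(r^t,2^{-n})=O(r^t\log(1/r)).$$
If $t>\liminf e_{\nu_{I_n}}(x)$, then for infinitely many $n$ there is $r_n$ with $r_n^t\le\nu_{I_n}(B(x,r_n))\le2^{-n}$, and $r_n\to0$.
\end{proof}

The inserted blocks show that $\dim(E_\mu(h)\cap O)\ge f(h)$ for every $h$ and every non-empty open set $O$. So $\mu$ is HM with spectrum $f$ as soon as $d_\mu\le f$. Two kinds of points are harmless for this upper bound. The points of the sets $S_I$ are controlled by Lemma \ref{lemround}(2). The points lying in infinitely many cubes $3P_n^*$ form a set of dimension zero, and their local dimensions lie in $[\alpha,d]\subset\Support(f)$.

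\begin{proof}[End of the proof of Theorem \ref{thd}]
We always take $R=\{d\}$, and a single set $I_n$ at stage $n$.

If $f(d)=d$, let $I_n$ be the complement of the earlier supports, which is open and dense. By Lemma \ref{lemround}(3) with $z=x$, all the points not already treated have local dimension $d$.

If $f(\infty)=d$, let $I_n\subset O_n$ be an open cube of side at most $2^{-n}$ which avoids the earlier supports. The points lying in infinitely many $I_n$ form a set of dimension zero, and their local dimensions lie in $[\alpha,d]$. The points which remain have infinite local dimension.

For the last assertion of the theorem, extend the given function by $f(\infty)=d$.
\end{proof}

\section{Spectrum prescription under the ladder condition}\label{secsuf}

Let $d=1$, and fix a winning strategy of II. By Theorem \ref{thd} we may assume $f(\infty)<1$. In Section \ref{ssiter}, we take as sets of stage $n$ all the components of the complement of the earlier supports. It remains to choose the set $R$ in each of them.

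We first extract from the strategy a countable stock of compact sets of rungs, called labels. The set $R$ will be a finite union of such sets. Each time a point stops on a rung, more labels will be added above this rung.

\subsection{Positions and labels}
A \emph{position} $p$ is a finite play which follows the strategy and ends with an answer $(V_p,a_p,b_p)$. We denote by $U_p$ and $q_p$ the profile and the exponent of its last challenge. We call $[a_p,b_p]$ its \emph{window}, and put $\delta_p=\max_{[a_p,b_p]}(U_p-V_p)>0$. A point $c\in(a_p,b_p]$ is \emph{bad} if $f(c)<F_{V_p}(c)$.

\smallskip
\emph{Patches.} Let $c$ be bad. Let $T_0$ be the profile equal to $V_p$ on $[c,\infty)$, with density $g_{U_p}$ on $(1,c)$. By transfinite induction we define compact sets $J_\xi\subset(a_p,c)$. We put $T_\xi=T_0^{\bigcup_{\eta<\xi}J_\eta}$, and note that $T_\xi\le U_p$ on $[a_p,\infty)$.

If $T_\xi\le V_p$ on some interval $[c',c]$ with $a_p\le c'<c$, we stop. Otherwise $(T_\xi,a,c)$ is a legal move of I after $p$, for every $a\in[a_p,c)$. Letting $a$ increase to $c$, we obtain positions $p_0,p_1,\dots$, called \emph{children} of $p$. Their windows are pairwise disjoint, move upwards, and are less than half as long as that of $p$. Let $\Lambda$ be the set of Lemma \ref{lemanswer} for $p_0$. Choose compact sets $J_\xi\subset J_{\xi,j}\subset\Lambda$, for $j\ge1$, such that
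\begin{equation}\label{eqvariant}
\int_{J_\xi}g_{T_\xi}\,d\omega>0,\qquad\omega(\Lambda\setminus J_{\xi,j})\le\delta_{p_j}.
\end{equation}
By the first inequality, the induction stops at a countable ordinal. We call $(c',c)$ the \emph{patch} of $c$. Each step $\xi$ defines a \emph{label} $v=(p,c,\xi)$, with \emph{core} $J_\xi$, \emph{variants} $J_{\xi,j}$, and reference profile $V_v=V_{p_0}$.

\smallskip
\emph{Anchors.} Let $\Omega$ be the union of all the patches of $p$. A bad point outside $\Omega$ is the right endpoint of a component of $\Omega$, so there are countably many such points. We keep only a finite or countable sequence of patches $(c'_i,c_i)$, whose union is $\Omega$, and such that every bad point lies in some $(c'_i,c_i]$. We also choose countably many compact subsets of $(a_p,b_p)\setminus\Omega$ which contain no bad point and cover almost all of this set. These are the \emph{anchors} of $p$. An anchor is a label $v$, which is its own core and only variant, with $V_v=V_p$.

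For every label $v$ we have $f\ge F_{V_v}$ on all its variants. To \emph{cut} a label at $\gamma$ means to intersect its core and variants with $[\gamma,\infty)$. Let $\cL_p$ be the family of all the labels of $p$, and $Y_p$ the union of their cores. For $\gamma\in(a_p,b_p]$, say that the $i$-th patch is \emph{retained} at $\gamma$ if $(c'_i,c_i)\cap(\gamma,\infty)$ is non-empty and is not contained in a patch of smaller index. Let $\cL_p(\gamma)$ consist of the anchors and of the labels of the retained patches, all cut at $\gamma$.

\begin{lemma}\label{lemglue}
If $Y$ is the union of the cores in $\cL_p(\gamma)$, then $U_p^Y\le V_p$ on $[\gamma,\infty)$. Moreover $\int_{Y_p}g_{U_p}\,d\omega\ge\delta_p$.
\end{lemma}
\begin{proof}
The function $\Delta=U_p^Y-V_p$ is absolutely continuous and vanishes on $[b_p,\infty)$. Almost everywhere on $[\gamma,b_p]\setminus\Omega$ we have $\Delta'\ge0$, because of the anchors. The retained patches cover $\Omega\cap(\gamma,\infty)$. For $\beta>\gamma$ in a retained patch $(c'_i,c_i)$, the stopping rule gives $\Delta(\beta)\le\Delta(c_i)$.

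Let $(x,y)$ be a component of $\Omega\cap(\gamma,\infty)$. The largest point where $\Delta$ attains its maximum on $[\beta,y]$, for $\beta\in(x,y)$, cannot lie in a retained patch. So it is $y$, and $\Delta\le\Delta(y)$ on $[x,y]$. Adding the increments over the components and over their complement, we get $\Delta\le0$ on $[\gamma,b_p]$. Letting $\gamma\to a_p$ gives $U_p^{Y_p}\le V_p$ on the window, whence the last assertion.
\end{proof}

\emph{Roots.} We define by transfinite induction positions $r_\xi$, called \emph{roots}. Put $A_\xi=\bigcup_{\eta<\xi}Y_{r_\eta}$. If $(V_{A_\xi},1,\infty)$ is a legal opening, let $r_\xi$ be the resulting position. By Lemma \ref{lemglue}, $Y_{r_\xi}\setminus A_\xi$ has positive measure. So the induction stops at a countable ordinal, with a set $A\subset\Support(f)$ such that
\begin{equation}\label{eqroot}
f(1)\ge F_A(1)\qquad\text{or}\qquad f(\infty)\ge F_A(\infty).
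\end{equation}
From now on we consider only the roots and their descendants. They carry countably many labels, which we enumerate as $v_1,v_2,\dots$

\smallskip
\emph{Backgrounds.} For a root $p=r_\xi$, let $\cB_p=\bigcup_{\eta<\xi}\cL_{r_\eta}$. For a child $p'$ of $p$ created at step $\xi$ of the patch of $c$, let
$$\cB_{p'}=\cB_p\cup\cL_p(c)\cup\{(p,c,\eta):\eta<\xi\}.$$
Let $B_p$ be the union of the cores in $\cB_p$. We claim that $V_{B_p}\le U_p$ on $[q_p,\infty)$, and that $g_{U_p}=1$ almost everywhere on $(1,q_p)\setminus B_p$. These two properties imply
\begin{equation}\label{eqback}
V_{B_p\cup Y}\le U_p^Y\qquad\text{for every measurable }Y\subset(1,q_p).
\end{equation}
They are clear for a root. They pass from $p$ to its children by \eqref{eqback}, Lemma \ref{lemglue} and the definition of $T_\xi$.

\smallskip
\emph{Reserves.} The \emph{reserve} of an anchor of $p$ at one of its points $\gamma$ is $\cB_p\cup\cL_p(\gamma)$. The reserve of the variant $J_{\xi,j}$, at any of its points $\gamma$, is $\cB_{p_j}\cup\cL_{p_j}$.

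\begin{lemma}\label{lemreserve}
Let $\gamma$ belong to a variant of a label $v$. Let $Y$ be the union of this variant and of the cores in its reserve at $\gamma$. Then $V_Y\le V_v$ on $[\gamma,\infty)$.
\end{lemma}
\begin{proof}
For an anchor, use \eqref{eqback} and Lemma \ref{lemglue}. For $J_{\xi,j}$, \eqref{eqback} gives $V_Y\le T_\xi^{J_{\xi,j}\cup Y_{p_j}}$. Above the window of $p_0$, this is at most $T_\xi=V_{p_0}$. The set $Y_{p_j}$ lies above this window. So on the window, \eqref{eqvariant} and Lemma \ref{lemglue} bound the same function by $(T_\xi^\Lambda+\delta_{p_j})-\delta_{p_j}$. We conclude by Lemma \ref{lemanswer}.
\end{proof}

\subsection{Choice of the sets $R$}
Consider a decreasing sequence $I_1\supset I_2\supset\cdots$, where $I_n$ is an interval of stage $n$, and write $R_n$ for the set used in $I_n$. Let $z_n$ be the midpoint of $I_{n+2}$. We call $\beta_n=\beta_{I_n}(z_n)\in R_n$ the \emph{outcome} of stage $n$. It is known when $R_{n+2}$ has to be chosen. By Lemma \ref{lemround}(5), applied in $I_{n+1}$, every $x\in I_{n+2}$ satisfies
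\begin{equation}\label{eqmid}
|x-z_n|\le\tfrac12\dist(z_n,\Supp\nu_{I_n}).
\end{equation}

Number the intervals $I$ of each stage by distinct integers $j(I)\ge1$. A label $v_i$ will be used only at stages $n\ge i$. If it is not an anchor, it is used with its variant number $j(I_i)$.

The stages are grouped into \emph{epochs} $k=1,2,\dots$ For each $k$ we fix a compact set $L_k$ and a finite family $\cC_k$ of cut labels of roots. We write $C_k$ for the union of their cores.
\begin{itemize}
\item[(i)] If $f(1)\ge F_A(1)$, let $L_k=\{1\}$, and choose $\cC_k$ with $F_{C_k}(1)\le F_A(1)+1/k$.
\item[(ii)] Otherwise $F_A(\infty)\le f(\infty)<1$ by \eqref{eqroot}, so $A$ is unbounded. Choose $M_k\in A$ with $M_k\ge k$, and let $L_k=\{1\}\cup[M_k,kM_k]$. Choose $\cC_k$, cut at a point larger than $kM_k$, with $F_{C_k}(kM_k)\le F_A(\infty)+1/k$.
\end{itemize}
These choices are possible because each value $\phi_A(\gamma)$ is approximated using finitely many cores.

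Epoch $k$ may begin only at a stage exceeding the indices of the labels in $\cC_k$. The first epoch begins as soon as possible, and until then $R_n=\{1\}$. Epoch $k$ begins by \emph{calling} the members of $\cC_k$. At a stage $n$ of this epoch, $R_n$ is the union of $L_k$ and of the cut variants of the labels of index at most $n$ called so far in this epoch. When the outcome $\beta_n$ of a stage of the current epoch becomes known, we proceed as follows.
\begin{itemize}
\item If $\beta_n\in L_k$, the next epoch begins as soon as possible.
\item Otherwise we attribute $\beta_n$ to one called label whose cut variant, used in $R_n$, contains it. This label calls finitely many members of its reserve at $\beta_n$, further cut at $\beta_n+1/n$. They are chosen so that their cores cover those of the reserve above $\beta_n+1/n$, up to $\omega$-measure $1/n$.
\end{itemize}
Repeated calls of a label are regarded as distinct. So the calls of an epoch form finitely many trees. The set $R_n$ depends only on $I_n$, and it satisfies the hypotheses of Lemma \ref{lemround}.

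\begin{proposition}\label{proprule}
Let $q=\liminf\beta_n$. At least one of the following holds:
\begin{enumerate}
\item $\liminf F_{R_n}(\beta_n)\le f(q)$;
\item $q\in\Support(f)$, and for infinitely many $i$ the label $v_i$ is not an anchor and $q$ lies in the window of the child $p_{j(I_i)}$ created with it.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose first that there are infinitely many epochs. Each of them has an outcome in $L_k$. In case (i), $q=1$ and (1) holds. In case (ii), \eqref{eqmoves} gives $F_{R_n}(1)\le\phi_{R_n}(M_k)\le1/k$, so (1) holds if $\beta_n=1$ infinitely often. If not, then $q=\infty$, and the outcomes in $[M_k,kM_k]$ satisfy $F_{R_n}(\beta_n)\le f(\infty)+1/k$. Again (1) holds.

Suppose now that there is a last epoch. None of its outcomes lies in $L_k$, and its sets $R_n$ increase to a set $R_\infty$. For (1) it is enough to show that $q<\infty$ and to find a profile $V$ with
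\begin{equation}\label{eqgoal}
f(q)\ge F_V(q),\qquad V_{R_\infty}\le V\ \text{ on }(q,\infty).
\end{equation}
Indeed, for every $\gamma>q$ we then have $\liminf F_{R_n}(\beta_n)\le\phi_{R_\infty}(\gamma)\le\phi_V(\gamma)$.

Mark a subsequence of outcomes converging to $q$. Say that a call is \emph{heavy} if infinitely many marked outcomes are attributed to it or to its descendants. Some initial call is heavy. We shall use the following remark: the outcome which causes a call is smaller than all the outcomes attributed to this call and to its descendants.

Assume that a heavy call, of a label $v$, has no heavy child. Then infinitely many marked outcomes are attributed to it, or infinitely many of its children lead to marked outcomes. In both cases, by the remark and the definition of $q$, a sequence of outcomes attributed to it converges to $q$. So $q$ lies in the variant used, and $f(q)\ge F_{V_v}(q)$. By Lemma \ref{lemreserve}, the calls caused by these outcomes give \eqref{eqgoal} with $V=V_v$.

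Otherwise there is an infinite chain of heavy calls, each a child of the previous one. By the remark, the outcomes which cause them increase strictly to $q$. Each label of the chain belongs to a position. The position of the next label is the same one, a child, an ancestor, or an earlier root. The last possibility occurs finitely often, so $q$ lies in the window of a root and is finite. There are two cases.

\smallskip
\emph{No position occurs infinitely often.} Then there is an infinite sequence of successive children $p^1,p^2,\dots$ such that, for each $m$, the chain eventually stays among the descendants of $p^m$. The point $q$ lies in all their windows, whose lengths tend to $0$. These positions form an infinite play with $\lim q_n=q$, so $q\in\Support(f)$. The chain can enter $p^{m+1}$ only from a label $v_i$ of $p^m$ for which $p^{m+1}=p_{j(I_i)}$. This is (2).

\smallskip
\emph{Some position occurs infinitely often.} Let $p$ be the one closest to the root. Eventually the chain stays in $p$ and its descendants. After an anchor of $p$, with outcome $\gamma$, the next label is taken from $\cL_p(\gamma)$. After a label $(p,c,\xi)$, the next label of $p$ is either some $(p,c,\eta)$ with $\eta<\xi$, or it is taken from $\cL_p(c)$. As the ordinals are well ordered, labels are taken infinitely often from such families, say from $\cL_p(\gamma_1),\cL_p(\gamma_2),\dots$ Each $\gamma_l$ lies between two outcomes of the chain, so $\gamma_l<q$ and $\gamma_l\to q$. The reserves used in these calls contain $\cB_p\cup\cL_p(\gamma_l)$. By \eqref{eqback} and Lemma \ref{lemglue}, $V_{R_\infty}\le V_p$ on $(q,\infty)$.

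It remains to see that $q$ is not bad for $p$. If it were, then $q\in(c'_i,c_i]$ for some $i$, and $\gamma_l\in(c'_i,c_i)$ for large $l$. These $\gamma_l$ lie in no anchor. So $\gamma_{l+1}$ is the right endpoint of a patch retained at $\gamma_l$. The part of this patch above $\gamma_l$ is contained in $(c'_i,c_i)$, so its index is at most $i$. Thus the $\gamma_l$ take finitely many values, which is impossible. Hence \eqref{eqgoal} holds with $V=V_p$.
\end{proof}

\subsection{Upper bound for the spectrum}
Fix $q\in[0,\infty]$. By Section \ref{ssiter}, we need only consider the points $x\in E_\mu(q)$ which lie in an interval $I_n$ of every stage and in finitely many cubes $3P_n^*$. For such a point, \eqref{eqmid} and Lemmas \ref{lemround}(3) and \ref{lemsum} give $q=\liminf\beta_n$. Proposition \ref{proprule} shows in particular that there are no such points if $f(q)=-\infty$. Assume $f(q)\ge0$, and let $f(q)<s\le2$.

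A point in case (1) satisfies $F_{R_n}(\beta_n)\le s$ for infinitely many $n$. By Lemma \ref{lemround}(4), the points satisfying this inequality at stage $n$ are covered by intervals with $\sum|J|^{s+3\cdot2^{-n}}\le2^{-n}$. So the points in case (1) form a set of dimension at most $s$.

The children created with a label $v_i$ have disjoint windows. So at most one interval $I$ of stage $i$ is such that $q$ lies in the window of $p_{j(I)}$, and $|I|\le2^{1-i}$. The points in case (2) lie in infinitely many of these intervals, so they form a set of dimension zero.

Therefore $d_\mu(q)\le f(q)$. This completes the proof of Theorem \ref{thmain}.

\section{Explicit criteria and examples}\label{secex}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) An opening $U_0$ satisfies $F_{U_0}(1)>F_R(1)$, so $V_R<U_0$ somewhere. Player II answers with $V=\min(U_0,V_R)$, with $a'$ close to $1$ and $b>\sup R$. Conditions (R1) and (R2) hold. Suppose that I has a further move $(U,a,q)$. Then $q=\sup\{\beta>a:V_R(\beta)<U(\beta)\}$, and $f(q)<F_U(q)\le F_R(q)$. So $R$ misses a left neighborhood of $q$. There $V_R$ has density $1$, hence $U\le V_R$. This contradicts the definition of $q$.

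(2) We may assume $M>1$. The Borel sets $R\subset(1,M]$ with $f\ge F_R$ on $R$ form a class stable under countable unions. Take one of maximal measure. If $f(1)<F_R(1)$, then $(V_R,1,\infty)$ is a legal opening. Let $V$ be an answer, let $\Lambda$ be as in Lemma \ref{lemanswer}, and let $b^*=\sup\{\beta>a':V(\beta)<V_R(\beta)\}$. The set $\Lambda$ accumulates at $b^*$. If $b^*>M$, then $F_V(b^*)=1$, which contradicts $\sup_{[M,\infty]}f<1$. So $\Lambda\subset(1,M]$. By Lemma \ref{lemanswer}, $R\cup\Lambda$ belongs to the class (up to a null set) and has larger measure than $R$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propex}]
(1) The function is a spectrum by Corollary \ref{cor}(1) with $R=(1,2]$, for which $F_R(\beta)=\beta/2$ on $[1,2]$. Let $f$ be obtained by lowering it at $q\in[1,2]$. If $q=1$, Corollary \ref{cor}(2) applies, since $F_R(1)\ge1/2$ for all $R\subset(1,2]$.

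If $q>1$, Player I opens with $U=V_{(q,2]}$, for which $F_U(1)=F_U(q)=q/2$. Consider any answer $V$ to a challenge with profile $U$. By (R2), $V=U$ on $[2,\infty)$, hence on $[q,\infty)$. By (R1) and (R2), there is $\beta\in(a',q)$ with $F_V(\beta)\le\beta/2$, which forces $V$ to be constant on $[\beta,2]$. So $V<U$ on $[\beta,q)$, and $b\ge q$. Player I can therefore continue with the challenge $(U,a',q)$, and this one has no answer.

(2) Let $C$ be the middle-third Cantor set of $[3/2,2]$, and let $C'$ be the set of limits of strictly increasing sequences in $C$. Define $f=0$ on $[1/2,1)\cup C$, $f(h)=1-\frac12\dist(h,C)$ on $[1,2]\setminus C$, and $f=-\infty$ elsewhere. Then $f\in\cA_1$ and $f<1$. For $b\in C$ we have $f(\beta)\ge\beta/b$ on $[1,b]\setminus C$.

Player II always answers with the profile $V$ equal to $U$ on $[b,\infty)$ and constant below $b$. Then (R1) holds if $U$ is not constant on $[a',b]$. Since $F_V(\beta)\le\beta/b$, (R2) holds if $b\in C$. An opening has $F_U(1)>1/2$, so $U$ is not constant on $(1,2]$, and II takes $b=2\in C'$.

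Suppose that the last answer had $b_n\in C'$, and let $(U,a,q)$ be the next challenge. Then $f(q)<F_U(q)\le q/b_n$, so $q\in C$. Moreover $U$ is not constant on any left neighborhood of $q$. If $q\in C'$, Player II takes $b\in C'$ close to $q$. Otherwise $q<b_n$, so $F_U(q)<1$, while $f(\beta)\to1$ as $\beta$ increases to $q$. Then II takes a window so close to $q$ that $f\ge F_U(q)\ge F_V$ on it, and I cannot move. Infinite plays converge in $[1,2]\subset\Support(f)$. So $f$ is a HM spectrum by Theorem \ref{thmain}.
\end{proof}

\end{document}
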